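\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cond}[Thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\ratmap}{\dashrightarrow}

\title[Pointed curves of genus $9$, $10$ and $11$]{Rationality and unirationality of moduli spaces of pointed curves of genus $9$, $10$ and $11$}
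\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which moduli spaces of pointed curves of genus $10$ and $11$ are unirational: $\mcM_{10,n}$ is unirational if and only if $n \le 9$, and $\mcM_{11,n}$ is unirational if and only if $n \le 8$.
For $n \ge 1$ these spaces are rational, except possibly the last one in each genus.
We also prove that $\mcM_{9,n}$ is rational for $1 \le n \le 10$ and that $\mcM_{9,11}$ is unirational.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $\mcM_{g,n}$ be the moduli space of smooth complex curves of genus $g$ with $n$ ordered marked points.
For fixed $g \ge 4$ it is of general type when $n$ is large \cite{Logan}.
A classical problem is to find the pairs $(g,n)$ for which it is unirational, and those for which it is rational.
The space $\mcM_g$ is rational for $g \le 6$ (see \cite{Verra}), and it was recently shown to be stably rational for $g \le 10$ \cite{SR}.
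For pointed curves, rationality was proved for a range of $n$ by Casnati and Fontanari \cite{CF} when $g \le 5$, and by Ballico, Casnati and Fontanari \cite{BCF} when $g = 6$.

We study the genera $9$, $10$ and $11$.
Mukai's description of curves of genus $9$ \cite{Mukai9} shows that $\mcM_{9,n}$ is unirational for $n \le 9$.
The space $\mcM_{9,10}$ is uniruled \cite{FV}, and $\mcM_{9,n}$ has non-negative Kodaira dimension for $n \ge 13$ \cite{Logan}.
The space $\mcM_{10,n}$ is unirational for $n \le 3$ \cite{BCF}. Its Kodaira dimension is negative for $n \le 9$ \cite{FP} and zero for $n = 10$ \cite{BM}.
Genus $11$ is tied to the moduli space $\mcF_{11,n}$ of $n$-pointed primitively polarized K3 surfaces of genus $11$.
The closest earlier result is the following.

\begin{Thm}[Barros \cite{Barros}] \label{thm:Barros}
The spaces $\mcF_{11,n}$ and $\mcM_{11,n}$ are unirational for $n \le 6$, and $\mcF_{11,7}$ is uniruled.
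The space $\mcF_{11,9}$ has non-negative Kodaira dimension.
\end{Thm}

Our purpose is to close the gaps in genus $10$ and $11$, and to replace unirationality by rationality in almost all cases.

\begin{Thm} \label{mainthm}
\begin{enumerate}
\item The space $\mcM_{g,n}$ is rational for
\[
g = 9,\ 1 \le n \le 10; \qquad g = 10,\ 1 \le n \le 8; \qquad g = 11,\ 1 \le n \le 7.
\]
Moreover, $\mcF_{11,n} \times \mbP^{7-n}$ is rational for $1 \le n \le 7$.
\item The spaces $\mcM_{9,11}$, $\mcM_{10,9}$, $\mcM_{11,8}$ and $\mcF_{11,8}$ are unirational.
\end{enumerate}
\end{Thm}

\begin{Cor} \label{maincor}
The space $\mcM_{10,n}$ is unirational if and only if $n \le 9$.
Each of $\mcM_{11,n}$ and $\mcF_{11,n}$ is unirational if and only if $n \le 8$.
\end{Cor}

In genus $9$, the only case in which unirationality remains undecided is $n = 12$.
We do not decide whether the four spaces in Theorem \ref{mainthm} (2) are rational.

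\section{Preliminaries} \label{sec:prelim}

\subsection{Notation and convention}

The ground field is $\mbC$.
We write $Y \sim Y'$ if the varieties $Y$ and $Y'$ are birational.
We often use that a generically injective rational map between irreducible varieties of equal dimension is birational.
The Grassmannian of $r$-dimensional subspaces of $W$ is $\Gr(r,W)$.
A point of $\mbP(W)$ is identified with the corresponding line in $W$.
The adjugate of a square matrix $X$ is $X^{\#}$.

\subsection{Rational quotients}

If a linear algebraic group $H$ acts on an irreducible variety $Y$, then $Y/H$ denotes a variety with function field $\mbC(Y)^H$.
The group $H$ is \emph{special} if every $H$-torsor is Zariski locally trivial.
An extension of $\GL_m$ by a unipotent group is special.
The following facts are standard (see \cite{CS}). The first is the no-name lemma, and the second holds because $Y \ratmap Y/H$ has a rational section.

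\begin{Lem} \label{lem:quot}
Suppose that $H$ acts generically freely on $Y$.
\begin{enumerate}
\item If $E$ is an $H$-linearized vector bundle of rank $N$ on $Y$, then $E/H \sim Y/H \times \mbA^N$ and $\Gr(r,E)/H \sim Y/H \times \mbA^{r(N-r)}$.
\item If $H$ is special, then $(Y \times Y')/H \sim Y/H \times Y'$ for every irreducible $H$-variety $Y'$. In particular $Y \sim Y/H \times H$.
\end{enumerate}
\end{Lem}

\subsection{The Lagrangian Grassmannian} \label{sec:LG}

Let $J$ be the space of symmetric $3 \times 3$ matrices. Let $W = \mbC \oplus J \oplus J \oplus \mbC$, with coordinates $(u,X,Y,z)$, where $X = (x_{ij})$ and $Y = (y_{ij})$.
The Lagrangian Grassmannian $\Sigma = \operatorname{LG}(3,6) \subset \mbP(W)$ is the closure of the image of
\[
w \colon J \to W, \qquad w(X) = (1,X,X^{\#},\det X).
\]
We identify $J$ with the chart $(u \ne 0)$ of $\Sigma$, and we put $o = (1:0:0:0)$ and $\infty = (0:0:0:1)$.
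For the facts below, see \cite[Section 2]{IR}.

The group $G = \operatorname{PSp}_6$ acts transitively on $\Sigma$, and also on triples of pairwise transversal Lagrangian subspaces.
Let $H \subset G$ be the stabilizer of $o$.
It consists of the transformations
\begin{equation} \label{eq:H}
X \mapsto h X (1 - DX)^{-1} h^{T}, \qquad h \in \GL_3/\{\pm 1\}, \quad D \in J.
\end{equation}
Those with $D = 0$ form the stabilizer of $\infty$ in $H$.
The homomorphism $h \mapsto (\det h)^{-1} h$ identifies $\GL_3/\{\pm 1\}$ with $\GL_3$.
Hence $H$ is special, and it is a rational variety of dimension $15$.

The space $W$ carries an $\operatorname{Sp}_6$-invariant symplectic form $\omega$, which we normalize by $\omega((1,0,0,0),(0,0,0,1)) = 1$. It also carries the invariant quartic
\begin{equation} \label{eq:q}
q = (uz - \tr XY)^2 + 4u \det Y + 4z \det X - 4 \tr (X^{\#} Y^{\#}).
\end{equation}
A point of $\mbP(W)$ at which $q \ne 0$ lies on a unique secant line of $\Sigma$, and this line meets $\Sigma$ in exactly two points.

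\begin{Thm}[Mukai \cite{Mukai9}] \label{thm:Mukai9}
For general $\Lambda \in \Gr(9,W)$, the intersection $C_{\Lambda} = \Sigma \cap \mbP(\Lambda)$ is a canonical curve of genus $9$. The induced map $\Gr(9,W)/G \ratmap \mcM_9$ is birational.
\end{Thm}

\begin{Def}
Let $Z_n$ be the variety of tuples $(\Lambda,p_1,\dots,p_n)$ such that $\mbP(\Lambda)$ meets $\Sigma$ transversally and $p_1,\dots,p_n$ are distinct points of $C_{\Lambda}$.
For $n \ge 1$, let $Z_n^o \subset Z_n$ be the locus where $p_1 = o$.
\end{Def}

These varieties are irreducible, of dimensions $45+n$ and $39+n$.
A general curve of genus $9$ has no nontrivial automorphism, so Theorem \ref{thm:Mukai9} gives
\begin{equation} \label{eq:Zn}
\mcM_{9,n} \sim Z_n/G \sim Z_n^o/H.
\end{equation}

\subsection{Structure of the proof}

In Section \ref{sec:ten} we treat $\mcM_{9,n}$ for $n \le 10$, by splitting off an affine space of dimension at least $\dim H$.
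In Section \ref{sec:eleven} we treat $\mcM_{9,11}$.
Eleven points of $C_{\Lambda}$ satisfy two linear relations, and we solve these relations in three successive linear steps.

In Sections \ref{sec:K3} and \ref{sec:table} we pass to genus $10$ and $11$ through singular curves on K3 surfaces of genus $11$.
The idea of using nodal curves to relate $\mcF_{11,n}$ to pointed curves of lower genus is due to Barros \cite{Barros}, following work of Flamini, Knutsen, Pacienza and Sernesi \cite{FKPS}.
We also need cusps, tacnodes and marked branches, so we prove a statement that covers all singularities at once.

\section{Curves of genus $9$ with at most ten points} \label{sec:ten}

\subsection{At most nine points}

For $1 \le n \le 5$, let $B_n$ be the variety of tuples $(\zeta,p_2,\dots,p_n)$, where $\zeta \subset \Sigma$ is a curvilinear scheme of length $6-n$ supported at $o$, and $p_i \in \Sigma$.
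It is irreducible and rational, of dimension $5(5-n) + 6(n-1) = 19+n$.
Note that $B_5 = \Sigma^4$.

\begin{Lem} \label{lem:free}
The group $H$ acts generically freely on $B_n$.
In particular, $B_n/H \times \mbA^{15}$ is rational.
\end{Lem}

\begin{proof}
The second assertion follows from the first and Lemma \ref{lem:quot} (2).

Suppose that $n \ge 2$.
We may assume that $p_2 = \infty$.
Write $\zeta$ as a jet $X(t) = \sum_{1 \le j \le 5-n} X_j t^j$, up to reparametrization, and denote the points $p_3,\dots,p_n \in J$ by $X_{6-n},\dots,X_3$.
Then $X_1,X_2,X_3$ are general matrices.
An element $h \in \GL_3/\{\pm 1\}$ of the stabilizer preserves the flag
\[
\langle X_1 \rangle \subset \langle X_1,X_2 \rangle \subset \langle X_1,X_2,X_3 \rangle.
\]
We may assume that $X_1 = 1$ and that $X_2$ is diagonal.
No nontrivial affine transformation of $\mbC$ permutes the three eigenvalues of $X_2$.
Hence $h$ is a scalar multiple of a diagonal matrix $h_0$ with entries $\pm 1$.
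The class of $X_3$ modulo $\langle X_1,X_2 \rangle$ has a nonzero diagonal part, which $h_0$ fixes.
So $h_0$ fixes the off-diagonal entries of $X_3$ as well, and $h$ is a scalar.

Thus $h$ acts on $J$ as multiplication by some $c \ne 0$.
If $n \ge 3$, it fixes $X_3$, so $c = 1$.
If $n = 2$, then $cX(t) \equiv X(\varphi(t))$ for a reparametrization $\varphi = ct + \cdots$.
The coefficients of $t^2$, taken modulo $X_1$, give $c = c^2$. So again $c = 1$.

Suppose that $n = 1$.
By \eqref{eq:H} and a reparametrization, a general jet can be brought to the form
\[
X(t) = t \cdot 1 + A t^3 + B t^4 \pmod{t^5},
\]
where $A$ is a general traceless diagonal matrix and $B$ is a general traceless element of $J$.
An element of the stabilizer preserves $\langle 1 \rangle$. It therefore has the form $X \mapsto c\, h X(1-DX)^{-1} h^{-1}$ with $h \in \operatorname{SO}_3$, and it sends $X(t)$ to some $X(\varphi(t))$.
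The coefficient of $t^2$ shows that $D$ is a scalar $d$.
Then
\[
X(1-dX)^{-1} \equiv \frac{t}{1-dt} \cdot 1 + A t^3 + (B + 2dA) t^4 \pmod{t^5}.
\]
Taking traces, we get $\varphi \equiv ct/(1-dt)$.
The traceless parts give
\[
h A h^{-1} = c^2 A, \qquad h (B + 2dA) h^{-1} = 3dc^2 A + c^3 B.
\]
Since $\tr A^2$ and $\tr A^3$ are nonzero, the first equation shows that $c^2 = 1$ and that $h$ is diagonal.
The second becomes $hBh^{-1} = dA + cB$.
Its diagonal part gives $c = 1$ and $d = 0$, and then its off-diagonal part gives $h = 1$.
\end{proof}

\begin{Prop} \label{prop:nine}
Let $1 \le n \le 9$, and let $\Gamma$ be a group, possibly trivial, generated by disjoint transpositions of marked points $p_i$ with $i \ge 6$.
Then $\mcM_{9,n}/\Gamma$ is rational.
\end{Prop}

\begin{proof}
Suppose that $n \le 5$.
To a general point of $Z_n^o$ we attach the divisor $(6-n)p_1 + p_2 + \cdots + p_n$ on $C_{\Lambda}$.
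It defines a point of $B_n$, and it spans a $5$-dimensional subspace $U \subset \Lambda$.
Thus an open subset of $Z_n^o$ injects into the Grassmann bundle with fibre $\Gr(4,W/U)$ over an open subset of $B_n$.
Both varieties have dimension $39+n$, so they are birational.
The vector bundle with fibre $\Hom(o,W/U)$ is $H$-linearized, because $-1 \in \operatorname{Sp}_6$ acts on it trivially.
Hence $\mcM_{9,n} \sim B_n/H \times \mbA^{20}$ by \eqref{eq:Zn} and Lemma \ref{lem:quot}. This is rational by Lemma \ref{lem:free}.

Suppose that $6 \le n \le 9$, and let $U$ be the span of $p_1,\dots,p_n$.
In the same way, $Z_n^o$ is birational to the bundle with fibre $\Gr(9-n,W/U)$ over an open subset of $\Sigma^{n-1} = B_5 \times \Sigma^{n-5}$.
Lemma \ref{lem:quot} gives
\[
\mcM_{9,n}/\Gamma \sim B_5/H \times \Sigma^{n-5}/\Gamma \times \mbA^{5(9-n)}.
\]
The symmetric square of $\Sigma$ is birational to $\mbA^6 \times \mbA^6/\{\pm 1\}$, so it is rational.
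The product of the last two factors is therefore rational, of dimension $n+15$, and Lemma \ref{lem:free} applies.
\end{proof}

\subsection{Ten points}

Let $\hat{\Sigma} \subset W$ be the cone over $\Sigma$.
For $v,v' \in \hat{\Sigma}$ and $x \in W$ we have
\begin{equation} \label{eq:qid}
q(v+v') = \omega(v,v')^2, \qquad q(x+tv) = \omega(x,v)^2 t^2 + b(x,v)\, t + q(x),
\end{equation}
where $b$ is a polynomial.
By invariance and density it is enough to check this for $v \in o$ and $v' \in \infty$, where it follows from \eqref{eq:q}.

\begin{Prop} \label{prop:ten}
The space $\mcM_{9,10}$ is rational.
\end{Prop}

\begin{proof}
At a general point of $Z_{10}^o$, any nine of the $p_i$ are linearly independent.
So there are nonzero vectors $v_i \in p_i$ with $\sum v_i = 0$, unique up to a common scalar.
Put
\[
x = v_1 + \cdots + v_7, \qquad s = \omega(v_9,v_{10}) - \omega(x,v_8).
\]
The tuple $(v_1,\dots,v_7,p_8,s)$, up to the common scalar, is a point of the $H$-linearized vector bundle $E$ over $\Sigma^7$ whose fibre at $(p_2,\dots,p_8)$ is
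\[
\Hom(o,p_2) \oplus \cdots \oplus \Hom(o,p_7) \oplus o^{\otimes(-2)}.
\]
We have $\dim E = 49 = \dim Z_{10}^o$.
We claim that $Z_{10}^o \ratmap E$ is generically injective.

Choose a generator $v$ of $p_8$ and write $v_8 = tv$.
Since $q(x+v_8) = q(v_9+v_{10})$, the identities \eqref{eq:qid} give
\begin{equation} \label{eq:lin}
\bigl( 2s\,\omega(x,v) - b(x,v) \bigr)\, t = q(x) - s^2.
\end{equation}
Suppose that the coefficient of $t$ vanishes. Then so does the right-hand side, and $q(x+\tau v) = (s + \tau\,\omega(x,v))^2$ identically in $\tau$.
Hence $q(v_9+v_{10}+\tau v)$ is also the square of a polynomial in $\tau$.

By the proof of Proposition \ref{prop:nine}, any three of the marked points are general points of $\Sigma$ up to the action of $G$.
To compute the last polynomial we may therefore take $v = (1,0,0,0)$, $v_9 = (0,0,0,\alpha)$ and $v_{10} = \beta\, w(1)$, with $\alpha\beta \ne 0$.
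Then \eqref{eq:q} gives
\[
q(v_9+v_{10}+\tau v) = \bigl( (\alpha+\beta)\tau + \alpha\beta \bigr)^2 - 4\alpha\beta^2 \tau.
\]
Its discriminant is $-16\alpha^3\beta^3 \ne 0$, a contradiction.

Hence \eqref{eq:lin} determines $v_8$, and with it $v_9+v_{10}$.
Uniqueness of the secant line determines the set $\{v_9,v_{10}\}$.
The nonzero number $\omega(v_9,v_{10}) = s + \omega(x,v_8)$ determines its ordering.
Finally, $\Lambda$ is the span of the $v_i$. This proves the claim.

It follows that $\mcM_{9,10} \sim E/H \sim B_5/H \times \Sigma^3 \times \mbA^7$, which is rational by Lemma \ref{lem:free}.
\end{proof}

\section{Curves of genus $9$ with eleven points} \label{sec:eleven}

In this section we prove that $Z_{11}$ is rational.

\subsection{A triangular system of equations}

Write $X \in J$ in block form
\[
X = \begin{pmatrix} a & b \\ b^{T} & c \end{pmatrix},
\]
where $a$ is a symmetric $2 \times 2$ matrix, $b \in \mbC^2$ and $c \in \mbC$.
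Put $\eta(a) = (1,a,\det a) \in \mbC^5$.
Up to order and signs, the fourteen coordinates of $w(X)$ fall into the three groups
\[
\eta(a), \qquad (b,\ a^{\#}b), \qquad c\,\eta(a) - (0,\ bb^{T},\ b^{T}a^{\#}b).
\]
The first group consists of $u,x_{11},x_{12},x_{22},y_{33}$.

Let $X_1,\dots,X_{11} \in J$, and let $R \subset \mbC^{11}$ be a $2$-dimensional subspace.
The relations $\sum_i r_i w(X_i) = 0$ for all $r \in R$ read as follows:
\begin{align}
\sum_i r_i\, \eta(a_i) &= 0, \label{eq:1} \\
\sum_i r_i\, (b_i,\ a_i^{\#}b_i) &= 0, \label{eq:2} \\
\sum_i r_i c_i\, \eta(a_i) &= \sum_i r_i\, (0,\ b_ib_i^{T},\ b_i^{T}a_i^{\#}b_i). \label{eq:3}
\end{align}
We impose the following open condition on $(a_1,\dots,a_{11},R)$.

\begin{Cond} \label{cond}
If $r^{(1)},\dots,r^{(5)} \in R$ satisfy $\sum_{j=1}^5 r^{(j)}_i \eta_j(a_i) = 0$ for every $i$, then $r^{(1)} = \cdots = r^{(5)} = 0$.
\end{Cond}

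Let $T$ be the set of solutions $(X_1,\dots,X_{11},R)$ of \eqref{eq:1}--\eqref{eq:3} that satisfy Condition \ref{cond}.

\begin{Lem} \label{lem:T}
If $T$ is not empty, then it is an irreducible rational variety of dimension $56$.
\end{Lem}

\begin{proof}
Condition \ref{cond} implies that the $\eta(a_i)$ span $\mbC^5$.
So the tuples $(a_1,\dots,a_{11},R)$ that satisfy \eqref{eq:1} and Condition \ref{cond} form an open subset $T_1$ of a $\Gr(2,6)$-bundle over an open subset of $\mbA^{33}$.
Thus $T_1$ is rational of dimension $41$.

Over a point of $T_1$, equation \eqref{eq:2} defines the kernel of a linear map $(\mbC^2)^{11} \to \Hom(R,\mbC^4)$.
An element of the kernel of the transpose is a pair $\lambda,\mu \in R \otimes \mbC^2$ with $\lambda_i + a_i^{\#}\mu_i = 0$ for all $i$.
Each of the two components of this equation has the form considered in Condition \ref{cond}, so $\lambda = \mu = 0$.
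The map is therefore surjective, and \eqref{eq:2} defines a vector bundle $T_2 \to T_1$ of rank $22 - 8 = 14$.

The left-hand side of \eqref{eq:3} is a linear map $\mbC^{11} \to \Hom(R,\mbC^5)$ in the variables $c_i$.
Condition \ref{cond} says that its transpose is injective.
Hence $T \to T_2$ is an affine bundle of rank $11 - 10 = 1$.
\end{proof}

\subsection{Points on a rational normal curve}

The system \eqref{eq:1}--\eqref{eq:3} may have several components. We must show that points on a general canonical curve give the component $T$.

\begin{Lem} \label{lem:rnc}
A general morphism $f \colon \mbP^1 \to \Sigma$ of degree $8$ has the following properties.
\begin{enumerate}
\item Its image spans a $9$-dimensional subspace $\Lambda \subset W$, and $\mbP(\Lambda)$ is transversal to $\Sigma$ at a general point of the image.
\item Write $f$ as a vector of polynomials of degree at most $8$ in $\tau$, and let $f_1,\dots,f_5$ be its coordinates $u,x_{11},x_{12},x_{22},y_{33}$. Then the ten polynomials $f_j$, $\tau f_j$ are linearly independent.
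\end{enumerate}
\end{Lem}

\begin{proof}
The space $\overline{\mcM}_{0,1}(\Sigma,8)$ of pointed stable maps is irreducible, and maps with smooth domain are dense in it \cite{Thomsen,KP}.
Property (1), with transversality required at the marked point, is open on this space, since $h^0(f^*\mathcal{O}(1)) = 9$ for every such stable map.
Property (2) is open among maps with smooth domain, and it does not depend on the coordinate $\tau$.
So it suffices to give one example for each property.

For (2), take
\[
a = \begin{pmatrix} \tau^2 & \tau^4 \\ \tau^4 & 2\tau^6 \end{pmatrix}, \qquad b = 0, \qquad c = 0.
\]
This defines a morphism of degree $8$ with $(f_1,\dots,f_5) = (1,\tau^2,\tau^4,2\tau^6,\tau^8)$.

For (1), let $\langle \cdots \rangle$ denote the coordinate subspace of $\mbP(W)$ on which only the listed coordinates may be nonzero.
The subspaces
\[
\langle u,x_{11} \rangle, \quad \langle x_{11},y_{23},z \rangle, \quad \langle z,y_{13},x_{22} \rangle, \quad \langle x_{22},y_{11} \rangle, \quad \langle y_{11},y_{12},y_{22} \rangle
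\]
meet $\Sigma$ in a line, a conic, a conic, a line and a conic, respectively.
This follows from the equations $uY = X^{\#}$, $zX = Y^{\#}$ and $XY = uz \cdot 1$ of $\Sigma$.
These five smooth curves form a chain of degree $8$. It spans
\[
\Lambda = (x_{12} = x_{13} = x_{23} = x_{33} = y_{33} = 0).
\]
On the chart $J$ we have $y_{33} = x_{11}x_{22} - x_{12}^2$.
Hence these five equations have independent differentials at the point $X = \operatorname{diag}(1,0,0)$ of the first line.
\end{proof}

\begin{Thm} \label{thm:eleven}
The variety $Z_{11}$ is rational. In particular, $\mcM_{9,11}$ is unirational.
\end{Thm}

\begin{proof}
Take $f$ and $\Lambda$ as in Lemma \ref{lem:rnc}, and choose general $\tau_1,\dots,\tau_{11} \in \mbC$.
Define $X_i \in J$ by $f(\tau_i) = f_1(\tau_i)\, w(X_i)$.
The vectors $w(X_i)$ span $\Lambda$, so their space $R$ of linear relations has dimension $2$.
Put $\pi_i = \prod_{j \ne i} (\tau_i - \tau_j)$.
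By Lagrange interpolation, $\sum_i F(\tau_i)/\pi_i = 0$ for every polynomial $F$ of degree at most $9$.
Hence
\[
R = \bigl\{ \bigl( \ell(\tau_i) f_1(\tau_i)/\pi_i \bigr)_i \ \big|\ \ell \in \mbC[\tau],\ \deg \ell \le 1 \bigr\}.
\]
Let $r^{(1)},\dots,r^{(5)} \in R$ satisfy the equations in Condition \ref{cond}, and let $\ell_1,\dots,\ell_5$ be the corresponding polynomials.
Then $\sum_j \ell_j f_j$ has degree at most $9$ and vanishes at the eleven points $\tau_i$, so it is zero.
Lemma \ref{lem:rnc} (2) gives $\ell_j = 0$ for all $j$.
Thus Condition \ref{cond} holds.

Consider the incidence scheme of all tuples $(\Lambda',p_1,\dots,p_{11})$ with $\Lambda' \in \Gr(9,W)$ and $p_i \in \Sigma \cap \mbP(\Lambda')$.
Let $V$ be its open subset where the $p_i$ are distinct, lie in $J$, span $\Lambda'$, and satisfy Condition \ref{cond} together with their space of relations.
We have just constructed a point of $V$.
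By Lemma \ref{lem:rnc} (1), the projection $V \to \Gr(9,W)$ is smooth at this point, so it is dominant.
Therefore $V \cap Z_{11}$ is a non-empty open subset of $Z_{11}$.
It injects into $T$.
Since $\dim Z_{11} = 56$, Lemma \ref{lem:T} shows that $Z_{11} \sim T$ is rational.
\end{proof}

\section{Singular curves on K3 surfaces of genus $11$} \label{sec:K3}

\subsection{The moduli map is an open immersion}

Let $\mcF_{11}$ be the moduli space of primitively polarized K3 surfaces $(S,L)$ with $L^2 = 20$.
It is irreducible of dimension $19$, and $|L| \cong \mbP^{11}$.
We use two known results.

\begin{Thm} \label{thm:Mukai11}
\begin{enumerate}
\item \textup{(Mukai \cite{Mukai11})} The map $(S,C) \mapsto C$, from the moduli space of pairs with $C \in |L|$ to $\mcM_{11}$, is birational.
\item \textup{(Beauville \cite[Section 5]{Beauville})} For general $(S,L) \in \mcF_{11}$ we have $H^1(S,T_S \otimes L^{-1}) = 0$.
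\end{enumerate}
\end{Thm}

Assertion (2) is the infinitesimal form of the generic finiteness in (1).
We have $H^0(T_S \otimes L^{-1}) = 0$ and $\chi(T_S \otimes L^{-1}) = L^2 - 20 = 0$.
So all cohomology groups of $T_S \otimes L^{-1}$ vanish for general $(S,L)$.

We replace $\mcF_{11}$ by a non-empty open subset on which this vanishing holds, the pair $(S,L)$ has no nontrivial automorphism, and every member of $|L|$ is integral.
The last two conditions are open, and they hold when $\operatorname{Pic} S = \mbZ L$.
There is then a universal surface over $\mcF_{11}$, and $\mcF_{11,n}$ is birational to its $n$-fold fibre product.

Let $\mcP$ be the variety of all pairs $(S,C)$ with $(S,L) \in \mcF_{11}$ and $C \in |L|$, where $C$ may be singular.
Let $\mathfrak{M}$ be the algebraic stack of integral projective curves of arithmetic genus $11$.

\begin{Prop} \label{prop:open}
The morphism $\mcP \to \mathfrak{M}$ is an open immersion.
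\end{Prop}

\begin{proof}
We first show that it is \'etale.
Let $A' \to A$ be a small extension of Artin local $\mbC$-algebras. Let $C_A \subset S_A$ be a deformation of $C \subset S$, and let $C_{A'}$ be a lift of $C_A$.
Since $S$ is smooth, each affine open subset of $S_A$ lifts to $A'$, together with an embedding of the corresponding part of $C_{A'}$.
Two such lifts are isomorphic by an isomorphism that is the identity on $S_A$ and on $C_{A'}$, because $T_S \to T_S|_C$ is surjective.
The automorphisms of a lift are the sections of $T_S(-C)$.
All cohomology groups of this sheaf vanish.
Hence a global lift $C_{A'} \subset S_{A'}$ exists, and it is unique up to a unique isomorphism.
It is polarized by $\mathcal{O}(C_{A'})$.
This proves that the morphism is \'etale.

The fibre product $Q = \mcP \times_{\mathfrak{M}} \mcP$ is a scheme of isomorphisms of projective curves, so it is separated. It is \'etale over $\mcP$.
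The diagonal $\mcP \to Q$ is therefore open and closed, and its complement has open image in $\mcP$.
By Theorem \ref{thm:Mukai11} (1), and because a general curve has no nontrivial automorphism, the general fibre of $Q \to \mcP$ is one point.
Since $\mcP$ is irreducible, the complement of the diagonal is empty.
Thus $\mcP \to \mathfrak{M}$ is an \'etale monomorphism, that is, an open immersion.
\end{proof}

\subsection{Curves with prescribed singularities}

\begin{Def}
A \emph{marking} on a smooth surface is a curvilinear subscheme $\zeta$, together with a type from Table \ref{table:types}.
In suitable local coordinates $\zeta$ has ideal $(y,x^k)$, with $k$ as in the table.
The third column defines a subscheme $\xi \supset \zeta$, which depends only on $\zeta$ and on the type.
A curve \emph{satisfies} the marking if it contains $\xi$.
\end{Def}

\begin{table}[h]
\caption{Types of markings}
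\label{table:types}
\begin{tabular}{cccccc}
\hline
Type & $k$ & Ideal of $\xi$ & Length & General germ & Meaning of $\zeta$ \\
\hline
$\mathsf{p}$ & 1 & $(x,y)$ & 1 & smooth & the point \\
$\mathsf{n}$ & 1 & $(x,y)^2$ & 3 & node & the point \\
$\mathsf{b}$ & 2 & $(y^2,xy,x^3)$ & 4 & node & a branch \\
$\mathsf{c}$ & 2 & $(y^2,x^2y,x^3)$ & 5 & cusp & the tangent \\
$\mathsf{t}$ & 3 & $(y^2,x^2y,x^5)$ & 7 & tacnode & a branch \\
\hline
\end{tabular}
\end{table}

The fourth column is the length of $\xi$. The fifth describes the curve germ defined by a general element of its ideal.
For a germ of that kind, the last column describes the markings of the given type that it satisfies.
For instance, an element of $(y^2,x^2y,x^5)$ equals $\alpha y^2 + \beta x^2y$ plus terms of higher weight, where $x,y$ have weights $1,2$.
It defines a tacnode exactly when $\alpha\beta \ne 0$, and then $\zeta$ is the subscheme of length $3$ of one of the two branches.

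Let $\sigma = (\sigma_1,\dots,\sigma_n)$ be a sequence of types.
Let $\mcN_{\sigma}$ be the moduli stack of integral curves $C$ of arithmetic genus $11$ with distinct points $p_1,\dots,p_n$, subject to the following.
The germ $(C,p_i)$ is the general germ of type $\sigma_i$, a branch at $p_i$ is chosen if $\sigma_i \in \{\mathsf{b},\mathsf{t}\}$, and $C$ is smooth elsewhere.

Such a curve is recovered from its pointed normalization.
A node or a cusp is determined by its preimage.
A tacnode is determined by its two preimages and an isomorphism between their tangent lines.
In particular $\mcN_{\sigma}$ is irreducible.
In birational statements we use the same symbol for its moduli space.

\begin{Thm} \label{thm:transfer}
Suppose that $n \ge 1$ and that the lengths of $\sigma_1,\dots,\sigma_n$ add up to at most $11$.
Then
\[
\mcN_{\sigma} \sim \mcF_{11,n} \times \mbP^{r}, \qquad r = \dim \mcN_{\sigma} - 19 - 2n.
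\]
The first projection sends $(C,p_1,\dots,p_n)$ to $(S,p_1,\dots,p_n)$, where $(S,C)$ is the unique point of $\mcP$ over $C$.
\end{Thm}

\begin{proof}
Let $B$ be the variety of surfaces $(S,L) \in \mcF_{11}$ with markings of types $\sigma_1,\dots,\sigma_n$ at distinct points $p_1,\dots,p_n$.
Curvilinear schemes of length $2$ at $p_i$ form the line $\mbP(T_{p_i}S)$, and those of length $3$ form an affine bundle over this line.
Hence $B$ is birational over $\mcF_{11,n}$ to the product of $\mcF_{11,n}$ and an affine space.

Let $I \subset B \times_{\mcF_{11}} \mcP$ be the closed subset where $C$ satisfies all the markings.
The fibres of $I \to B$ are linear subspaces of $|L|$. They are non-empty by the assumption on the lengths.
Let $I^{\circ} \subset I$ be the subset where $C$ has the general germ of type $\sigma_i$ at each $p_i$ and is smooth elsewhere.

We claim that $I^{\circ}$ is dense in $I$.
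Take any point of $I$, with curve $C$.
At each $p_i$, deform a local analytic equation of $C$ by adding a small linear combination of generators of the ideal of $\xi_i$.
At every other singular point, add a small constant to the local equation.
By Sard's theorem, the general deformed germs are smooth away from the points $p_i$. At $p_i$ they are general germs of type $\sigma_i$.

For a reduced projective curve, the morphism from its deformation space to the product of the deformation spaces of finitely many of its germs is smooth (see \cite{Sernesi}).
By Proposition \ref{prop:open}, the family over $\mcP$ is a versal deformation of $C$.
So our local deformations are induced by a deformation of $(S,C)$ in $\mcP$.
Each $\zeta_i$ is contained in all the deformed germs at $p_i$, and so it deforms along with the curve.
For general parameters we obtain points of $I^{\circ}$, and these converge to the given point of $I$. This proves the claim.

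The preimage of $\mcP$ under $\mcN_{\sigma} \to \mathfrak{M}$ is an open substack of $\mcN_{\sigma}$.
By Proposition \ref{prop:open} and the last column of Table \ref{table:types}, it maps bijectively onto $I^{\circ}$.
Hence $I$ is irreducible and $I \sim \mcN_{\sigma}$.

Finally, the universal surface over $B$ has the section $p_1$, so the polarization is represented by a line bundle on it.
Thus $B \times_{\mcF_{11}} \mcP$ is the projectivization of a vector bundle on $B$.
The generic fibre of $I \to B$ is then a projective space over $\mbC(B)$, and the theorem follows.
\end{proof}

\section{Pointed curves of genus $10$ and $11$} \label{sec:table}

Table \ref{table:main} lists the cases of Theorem \ref{thm:transfer} that we need.
An exponent means that a type is repeated.
The third column is obtained by normalization. Each factor $\mbZ_2$ exchanges the two preimages of a node of type $\mathsf{n}$.

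\begin{table}[h]
\caption{Birational equivalences}
\label{table:main}
\begin{tabular}{ccccc}
\hline
Row & $\sigma$ & $\mcN_{\sigma}$ & Birational model & Range \\
\hline
1 & $\mathsf{t}$ & $\mcM_{9,2} \times \mbP^1$ & $\mcF_{11,1} \times \mbP^6$ & \\
2 & $\mathsf{b}^2\mathsf{p}^{n-2}$ & $\mcM_{9,n+2}$ & $\mcF_{11,n} \times \mbP^{7-n}$ & $2 \le n \le 5$ \\
3 & $\mathsf{b}\,\mathsf{n}\,\mathsf{p}^4$ & $\mcM_{9,8}/\mbZ_2$ & $\mcF_{11,6} \times \mbP^1$ & \\
4 & $\mathsf{n}^2\mathsf{p}^5$ & $\mcM_{9,9}/\mbZ_2^2$ & $\mcF_{11,7}$ & \\
5 & $\mathsf{c}$ & $\mcM_{10,1}$ & $\mcF_{11,1} \times \mbP^7$ & \\
6 & $\mathsf{b}\,\mathsf{p}^{n-1}$ & $\mcM_{10,n+1}$ & $\mcF_{11,n} \times \mbP^{9-n}$ & $1 \le n \le 8$ \\
7 & $\mathsf{n}\,\mathsf{p}^8$ & $\mcM_{10,10}/\mbZ_2$ & $\mcF_{11,9}$ & \\
8 & $\mathsf{p}^n$ & $\mcM_{11,n}$ & $\mcF_{11,n} \times \mbP^{11-n}$ & $1 \le n \le 11$ \\
\hline
\end{tabular}
\end{table}

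Rows 1--4 do not reach $\mcF_{11,8}$, since two nodes and six further points impose twelve conditions.
To reach it, we leave the position of one node free.

\begin{Lem} \label{lem:dom}
There is a dominant rational map $\mcM_{9,11} \ratmap \mcF_{11,8}$.
\end{Lem}

\begin{proof}
Given a general point of $\mcM_{9,11}$, identify $p_1$ with $p_2$ and $p_3$ with $p_4$.
We obtain a curve $C$ with two nodes $x$ and $x'$.
By row 2 with $n = 2$, it lies on a unique surface $S$ with $(S,C) \in \mcP$.
We send the given point to $(S,x,p_5,\dots,p_{11})$.

The same row shows that the map $\mcM_{9,4} \ratmap \mcF_{11,1}$ given by $(S,x)$ is dominant. Its general fibre has dimension $28 - 21 = 7$.
This fibre maps to $|L|$ with finite fibres.
Let $V \subset |L|$ be a smooth locally closed subset of dimension $7$ contained in its image.
It suffices to show that the projection
\[
\{ (C,p_5,\dots,p_{11}) \mid C \in V,\ p_i \text{ smooth points of } C \} \longrightarrow S^7
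\]
is dominant.
Both sides are smooth of dimension $14$.
The tangent space of $V$ at $C$ is a $7$-dimensional subspace of $H^0(C,L|_C)$.
The kernel of the differential of the projection consists of the sections in this subspace that vanish at $p_5,\dots,p_{11}$.
Since $C$ is integral, this kernel is zero for seven general points of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The assertions in genus $9$ are Propositions \ref{prop:nine} and \ref{prop:ten} and Theorem \ref{thm:eleven}.

By Proposition \ref{prop:nine}, the spaces in rows 1--4 are rational. In rows 3 and 4 at least five marked points are not permuted, as that proposition requires.
Hence $\mcF_{11,n} \times \mbP^{7-n}$ is rational for $1 \le n \le 7$.
Rows 5 and 6 now show that $\mcM_{10,n}$ is rational for $1 \le n \le 8$.
Row 8 shows that $\mcM_{11,n}$ is rational for $1 \le n \le 7$.

By Theorem \ref{thm:eleven} and Lemma \ref{lem:dom}, the space $\mcF_{11,8}$ is unirational.
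Hence so are $\mcM_{10,9} \sim \mcF_{11,8} \times \mbP^1$ and $\mcM_{11,8} \sim \mcF_{11,8} \times \mbP^3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Forgetting marked points is dominant, so Theorem \ref{mainthm} (2) gives unirationality in the stated ranges.
By rows 7 and 8, each of the remaining spaces dominates $\mcF_{11,9}$, which is not unirational by Theorem \ref{thm:Barros}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCF} E. Ballico, G. Casnati and C. Fontanari, \emph{On the birational geometry of moduli spaces of pointed curves}, Forum Math. \textbf{21} (2009).

\bibitem{Barros} I. Barros, \emph{Geometry of the moduli space of $n$-pointed K3 surfaces of genus $11$}, Bull. Lond. Math. Soc. \textbf{50} (2018).

\bibitem{BM} I. Barros and S. Mullane, \emph{Two moduli spaces of Calabi--Yau type}, Int. Math. Res. Not. (2021).

\bibitem{Beauville} A. Beauville, \emph{Fano threefolds and K3 surfaces}, in: The Fano Conference, Univ. Torino, 2004.

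\bibitem{CF} G. Casnati and C. Fontanari, \emph{On the rationality of moduli spaces of pointed curves}, J. Lond. Math. Soc. \textbf{75} (2007).

\bibitem{CS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{The rationality problem for fields of invariants under linear algebraic groups}, in: Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007.

\bibitem{FP} G. Farkas and M. Popa, \emph{Effective divisors on $\overline{\mcM}_g$, curves on K3 surfaces, and the slope conjecture}, J. Algebraic Geom. \textbf{14} (2005).

\bibitem{FV} G. Farkas and A. Verra, \emph{The classification of universal Jacobians over the moduli space of curves}, Comment. Math. Helv. \textbf{88} (2013).

\bibitem{FKPS} F. Flamini, A. L. Knutsen, G. Pacienza and E. Sernesi, \emph{Nodal curves with general moduli on K3 surfaces}, Comm. Algebra \textbf{36} (2008).

\bibitem{IR} A. Iliev and K. Ranestad, \emph{Geometry of the Lagrangian Grassmannian $\operatorname{LG}(3,6)$ with applications to Brill--Noether loci}, Michigan Math. J. \textbf{53} (2005).

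\bibitem{KP} B. Kim and R. Pandharipande, \emph{The connectedness of the moduli space of maps to homogeneous spaces}, in: Symplectic geometry and mirror symmetry, World Scientific, 2001.

\bibitem{Logan} A. Logan, \emph{The Kodaira dimension of moduli spaces of curves with marked points}, Amer. J. Math. \textbf{125} (2003).

\bibitem{Mukai11} S. Mukai, \emph{Curves and K3 surfaces of genus eleven}, in: Moduli of vector bundles, Lecture Notes in Pure and Appl. Math. \textbf{179}, Dekker, 1996.

\bibitem{Mukai9} S. Mukai, \emph{Curves and symmetric spaces, II}, Ann. of Math. \textbf{172} (2010), 1539--1558.

\bibitem{Sernesi} E. Sernesi, \emph{Deformations of algebraic schemes}, Springer, 2006.

\bibitem{Thomsen} J. F. Thomsen, \emph{Irreducibility of $\overline{M}_{0,n}(G/P,\beta)$}, Internat. J. Math. \textbf{9} (1998).

\bibitem{Verra} A. Verra, \emph{Rational parametrizations of moduli spaces of curves}, arXiv:1112.6095.

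\bibitem{SR} \emph{The moduli of curves is stably rational for $g \le 10$}, preprint, arXiv:2612.18104.

\end{thebibliography}

\end{document}
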